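# The stochastic kinetic diffusion limit under the Maxwell–Woodroofe condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Vovelle derived a stochastic heat equation from a kinetic equation with a bounded, Lipschitz, Markovian random potential. We prove this limit for every stationary ergodic potential whose supremum norm has a second moment and whose velocity average satisfies the Maxwell–Woodroofe condition in that norm. The potential need not be Markovian or continuous in space, and it may depend on the velocity. After subtraction of the initial layer, the whole kinetic density converges in law in $L^2$, uniformly in time. Examples show that the hypotheses on the noise are sharp. For smooth potentials we also prove a pathwise error bound of optimal order.

## 1. Introduction

We study the limit $\varepsilon\to0$ of

$$
\partial_tf^\varepsilon+\frac1\varepsilon a(v)\cdot\nabla_xf^\varepsilon=\frac1{\varepsilon^2}Lf^\varepsilon+\frac1\varepsilon m(t/\varepsilon^2,x,v)f^\varepsilon,\qquad f^\varepsilon(0)=f^\varepsilon_{\rm in},\tag{1}
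$$

on $[0,T]\times\mathbb T^d\times V$. Here $(V,\mu)$ is a probability space with $L^2(\mu)$ separable. Write $\bar f=\int f\,d\mu$, $f^\perp=f-\bar f$ and $\rho^\varepsilon=\overline{f^\varepsilon}$. Let $\mathcal H=L^2(\mathbb T^d\times V)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. It is the orthogonal sum of $L^2=L^2(\mathbb T^d)$ and $\mathcal H^\perp=\{\bar f=0\}$.

### 1.1 Previous results

Debussche and Vovelle [DV] take $Lf=\bar f-f$ and $a$ bounded. Their noise is a stationary ergodic Markov process, independent of $v$ and uniformly bounded in $W^{1,\infty}$. Several Poisson equations are assumed solvable, and the first corrector is assumed bounded in $W^{1,\infty}$. They prove that $\rho^\varepsilon$ converges in law in $C([0,T];H^{-\eta})$, $\eta>0$, to the solution of
$$d\rho=\operatorname{div}(K\nabla\rho)\,dt+\rho\circ dW .$$

The strongest extension we know is due to Rakotonirina-Ricquebourg [R], who allows unbounded noise. There $m$ is a Markov process in $C^{2\lfloor d/2\rfloor+4}(\mathbb T^d)$, independent of $v$, with at least sixteen moments and an integrable coupling rate. Convergence again holds in $C([0,T];H^{-\eta})$. It also holds in $L^2(0,T;L^2)$ under an averaging-lemma hypothesis that excludes discrete velocities.

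Other Markov-driven kinetic models and scalings are treated in [BR, CV, DM, DV2]. An error estimate for a kinetic equation whose noise is already white in time is given in [DDV].

### 1.2 Main theorem

We assume throughout:

**(A)** $a\in L^2(\mu;\mathbb R^d)$, $\bar a=0$ and $K=\overline{a\otimes a}>0$. The operator $L$ is bounded on $L^2(\mu)$, $L1=L^*1=0$, and $-(Lg,g)\ge\kappa\|g^\perp\|^2$ for some $\kappa>0$.

Let $(\theta_s)_{s\in\mathbb R}$ be a measurable, ergodic, measure-preserving flow on a probability space. Let $\mathcal F_s=\theta_s^{-1}\mathcal F_0$ be a complete filtration, with conditional expectations $\mathbb E_s$. A process is *stationary* if $z(s)=z(0)\circ\theta_s$. The noise $m$ is stationary, adapted and $\mathcal H$-valued. Put
$$
|||z|||=(\mathbb E\|z\|_\infty^2)^{1/2},\qquad X(s)=\int_0^s\bar m(\sigma)\,d\sigma,\qquad X^\varepsilon(t)=\varepsilon X(t/\varepsilon^2).
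$$
The essential supremum norm is convex and lower semicontinuous on $\mathcal H$. Hence it is measurable, and conditional expectations contract $|||\cdot|||$. Our only further hypothesis is

$$
|||m(0)|||<\infty,\qquad \sum_{n\ge1}\frac{\beta(n)}{n^{3/2}}<\infty,\quad\text{where }\beta(n)=|||\mathbb E_0X(n)|||.\tag{MW}
$$

For scalar noise this is the condition of Maxwell and Woodroofe [MW] for the central limit theorem. The series converges if $\int_1^\infty s^{-1/2}|||\mathbb E_0\bar m(s)|||\,ds<\infty$. No mixing or centering is required of $m^\perp$.

We show in Lemma 8 that $X^\varepsilon$ converges to an $L^2$-valued Wiener process $W$, and that $F(x)=\mathbb E\,W(1,x)^2$ is bounded. For $\varrho,\phi\in H^1$ define
$$
\mathfrak a(\varrho,\phi)=\int_0^\infty\mathbb E\Big(e^{uL}\big[m^\perp(0)\varrho-a\cdot\nabla\varrho\big],\ m^\perp(u)\phi+a\cdot\nabla\phi\Big)du .
$$
The limit equation, in Itô form, is
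$$
d(\rho^0,\phi)=\big[\mathfrak a(\rho^0,\phi)+\tfrac12(F\rho^0,\phi)\big]dt+(\rho^0\,dW,\phi),\qquad \rho^0(0)=\rho_{\rm in},\tag{2}
$$
with $W$ independent of $\rho_{\rm in}$. For $Lf=\bar f-f$ it reads
$$
d\rho^0=\big[\operatorname{div}(K\nabla\rho^0-b\rho^0)-b\cdot\nabla\rho^0+G\rho^0\big]dt+\rho^0\circ dW,
$$
where $b=\mathbb E\,\overline{a\,m(0)}$ and $G=\int_0^\infty e^{-u}\,\mathbb E\,\overline{m^\perp(0)m^\perp(u)}\,du$. Both vanish if $m$ does not depend on $v$.

**Theorem 1.** *Assume (A) and (MW). Let $f^\varepsilon_{\rm in}$ be $\mathcal F_0$-measurable, with $\|f^\varepsilon_{\rm in}\|$ bounded in probability and $\overline{f^\varepsilon_{\rm in}}\Rightarrow\rho_{\rm in}$ in $L^2$. Let the initial layer $\lambda^\varepsilon$ solve (1) with $m=0$ and datum $(f_{\rm in}^\varepsilon)^\perp$. Then*
$$
(f^\varepsilon-\lambda^\varepsilon,\ X^\varepsilon)\Rightarrow(\rho^0,W)\quad\text{in }C([0,T];\mathcal H\times L^2),
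$$
*and $\|\lambda^\varepsilon(t)\|\le C(\varepsilon^2/t)^{1/6}\|f^\varepsilon_{\rm in}\|$. Moreover:*

*(a) $f^\varepsilon\Rightarrow\rho^0$ in $L^2(0,T;\mathcal H)$ and in $C([\delta,T];\mathcal H)$ for every $\delta>0$.*

*(b) $\rho^\varepsilon\Rightarrow\rho^0$ in $C([0,T];H^{-\eta})$ for every $\eta>0$.*

*(c) $\rho^\varepsilon\Rightarrow\rho^0$ in $C([0,T];L^2)$ if $(f^\varepsilon_{\rm in})$ is tight in $\mathcal H$, for instance if it does not depend on $\varepsilon$.*

In both [DV] and [R] the sequence $\beta(n)$ is bounded, so Theorem 1 covers both settings. In the notation of [DV],
$$\mathbb E_0X(n)=\mathbb E_0M^{-1}I(m(n))-M^{-1}I(m(0)),$$
which is bounded by $2C_*$. In [R], the coupling hypothesis makes $|||\mathbb E_0m(s)|||$ integrable, and the collision operator $\rho\mathcal M-f$ reduces to $\bar f-f$ on replacing $(f,\mu)$ by $(f/\mathcal M,\mathcal M\mu)$.

Theorem 1 goes beyond these results in four ways.

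- The Markov property and all spatial regularity of the noise are removed.
- Integrability and mixing are reduced to (MW), which is sharp in the senses given in Section 9.
- Convergence is strong and uniform in time, for the whole kinetic density, with no averaging-lemma hypothesis.
- Velocity-dependent noise, unbounded velocities and non-symmetric collision operators are allowed.

### 1.3 A rate for smooth noise

Let $\chi=(-L)^{-1}a$, with $\bar\chi=0$, and let $K_L$ be the symmetric part of $\overline{a\otimes\chi}$. For $Z\in C([0,T];C^3(\mathbb T^d))$ with $Z(0)=0$, define $\Psi(Z)=e^Z\psi$, where
$$
\partial_t\psi=(\nabla+\nabla Z)\cdot K_L(\nabla+\nabla Z)\psi,\qquad\psi(0)=\rho_{\rm in}.\tag{3}
$$
If $m^\perp=0$ and $W$ is $C^3$-valued, Itô's formula shows that $\Psi(W)$ solves (2).

**Theorem 2.** *Assume (A) with $a$ bounded. Let $f_{\rm in}^\varepsilon=\rho_{\rm in}\in H^2$ and $\varepsilon\le1$. Let $m\in L^1_{\rm loc}(\mathbb R_+;C^3(\mathbb T^d))$ be any path. Suppose that the norms of $X^\varepsilon$ and $Z$ in $C([0,T];C^3)$, and of $\nabla m(\cdot/\varepsilon^2)$ in $L^2(0,T;L^\infty)$, are at most $\Lambda$. Then*
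$$
\sup_{t\le T}\|f^\varepsilon-\Psi(Z)\|\le C_\Lambda\|\rho_{\rm in}\|_{H^2}\Big(\varepsilon+\sup_{t\le T}\|X^\varepsilon-Z\|_{C^1}\Big).
$$
*The order $\varepsilon$ cannot be improved.*

For example, let $dm=-m\,ds+d\mathcal B$ be a stationary Ornstein–Uhlenbeck process in $C^3$, the motivating case of [R]. Put $W^\varepsilon=\varepsilon\mathcal B(\cdot/\varepsilon^2)$. Then $X^\varepsilon-W^\varepsilon=\varepsilon(m(0)-m(\cdot/\varepsilon^2))$. By Fernique's theorem and a union bound, $f^\varepsilon$ is within $O(\varepsilon\sqrt{\log(1/\varepsilon)})$, in probability, of the solution $\Psi(W^\varepsilon)$ of (2).

### 1.4 Method and conventions

We integrate the noise by parts in time at every dyadic scale. This adapts the martingale decomposition of Peligrad, Utev and Wu [PUW] to adapted integrands, in the spirit of Lê's stochastic sewing lemma [Lê]. Each scale costs a quadratic variation of the solution at that scale. The equation bounds these variations through a triangular system, and (MW) makes its coefficients summable. No spatial derivative falls on the noise in these estimates.

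In Sections 2–7 we fix a sequence $\varepsilon\to0$ and use the fast time $s=t/\varepsilon^2\in[0,N]$, where $N=T/\varepsilon^2$. Thus $f(s)=f^\varepsilon(\varepsilon^2s)$ and $\rho=\bar f$ satisfy
$$
\partial_sf+\varepsilon a\cdot\nabla f=Lf+\varepsilon mf.\tag{4}
$$
Transport generates a unitary group, and $\|m\|_\infty$ is almost surely locally square integrable. So (4) has a unique mild solution. It is continuous and adapted, and it satisfies the energy identity.

Constants $C$ depend only on $T,a,L$ and the quantities in (MW). We write $O_P(1)$ for a family bounded in probability. Real processes on $[0,N]$ are called *tight* if they are tight in $C([0,T])$ as functions of $t$. Fourier modes are $e^{ik\cdot x}$, $k\in2\pi\mathbb Z^d$, and $P_J$ projects onto $|k|\le J$. For a stationary integrable real process $z$, Birkhoff's theorem gives
$$
\varepsilon^2\int_0^{t/\varepsilon^2}z\,ds\to t\,\mathbb Ez(0)\quad\text{a.s., locally uniformly in }t.\tag{5}
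$$

## 2. Two deterministic lemmas

In this section, norms are those of complex $L^2(\mu)$. The first lemma is a mode-by-mode hypocoercivity estimate in the manner of [DMS].

**Lemma 3.** *Let $\xi\in\mathbb R^d$. Let $g$ be a mild solution on $[0,N]$ of $g'+i(a\cdot\xi)g=Lg-\ell'g+q$, where $\ell'\ge0$ is an integrable function of time. Then, with $C$ independent of $N$ and $\xi$,*
$$
\min(|\xi|^2,1)\int_0^N|\bar g|^2\le C\Big(\|g(0)\|^2+\|g(N)\|^2+\int_0^N\big(\|g^\perp\|^2+\|q\|^2+\ell'\|g\|^2\big)\Big).
$$

*Proof.* Put $\alpha=a\cdot\xi$, $r=\bar g$ and $j=\int(\operatorname{sgn}\alpha)^\perp g\,d\mu$, so that $|j|\le\|g^\perp\|$. Since $K>0$, compactness of the unit sphere gives $\overline{|\alpha|}\ge c|\xi|$. Testing the equation with the bounded functions $1$ and $(\operatorname{sgn}\alpha)^\perp$ gives
$$
r'=-\ell'r+O(|\xi|\|g^\perp\|+\|q\|),\qquad
j'=-i\,\overline{|\alpha|}\,r-\ell'j+O\big((1+|\xi|)\|g^\perp\|+\|q\|\big).
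$$
Let $\Phi=\operatorname{Re}(ijr^*)$, where $*$ is complex conjugation. Then $|\Phi|\le\|g\|^2$ and
$$
c|\xi||r|^2\le\Phi'+2\ell'\|g\|^2+C(|r|+\|g^\perp\|)\big((1+|\xi|)\|g^\perp\|+\|q\|\big).
$$
Multiply by $|\xi|/(1+|\xi|^2)$, absorb the terms linear in $|r|$ by Young's inequality, and integrate. ∎

**Lemma 4.** *If $q=0$, $\ell'=0$, $\bar g(0)=0$ and $\|g(0)\|=1$, then for all $s>0$,*
$$\|g(s)\|^2\le Cs^{-1/3},\qquad|\bar g(s)|^2\le C\min(1,|\xi|^{1/2}).$$

*Proof.* The norm $\|g\|$ is nonincreasing and $\int_0^\infty\|g^\perp\|^2\le C$. The equation for $\bar g$ then gives $|\bar g(s)|^2\le C|\xi|^2s$. Averaging $\|g\|^2$ over $[0,\sigma]$ yields
$$\|g(s)\|^2\le C(\sigma^{-1}+|\xi|^2\sigma)\qquad(\sigma\le s).$$
Lemma 3 also gives $\|g(s)\|^2\le C/(s\min(|\xi|^2,1))$.

For $s\ge1$, use the first bound with $\sigma=s^{1/3}$ if $|\xi|\le s^{-1/3}$, and the second otherwise. This proves the first claim. The second follows from $\min(|\xi|^2s,s^{-1/3})\le|\xi|^{1/2}$. ∎

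## 3. Dyadic integration by parts

By stationarity, $\beta$ is subadditive. For such sequences (MW) implies $\sum_l2^{-l/2}\beta(2^l)<\infty$ and $\beta(n)=o(\sqrt n)$; see [PU, Lemmas 2.7 and 2.8]. In particular $\mathbb E\bar m=0$.

Let $R_0=1$ and $y_0=\bar m$, and let $\nu_0$ be Lebesgue measure on $[0,1]$. For $l\ge1$ let
$$
R_l=2^{l-1},\qquad y_l(s)=R_l^{-1}\mathbb E_s[X(s+R_l)-X(s)],\qquad\nu_l=\tfrac12(\delta_0+\delta_{R_l}).
$$
We always take stationary versions. With $\gamma_l=R_l^{1/2}|||y_l(0)|||$ we have $\Gamma:=\sum_l\gamma_l<\infty$. Define
$$
\zeta_l(s)=\int y_l(s+u)\,\nu_l(du)-y_{l+1}(s).
$$
This variable is $\mathcal F_{s+R_l}$-measurable. The tower property gives $\mathbb E_s\zeta_l(s)=0$, and $|||\zeta_l|||\le2|||y_l|||$.

Let $h$ be a continuous adapted process on $[0,N]$ with values in $L^2$ or $L^1(\mathbb T^d)$. In the first case $yh$ denotes the pointwise product. In the second it denotes $\int yh\,dx$, and $\|h\|$ is the $L^1$ norm. In both cases $yh$ lies in a Hilbert space and $\|yh\|\le\|y\|_\infty\|h\|$. *Functions defined on $[0,N]$ are extended by zero to negative times.* Set
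$$
\begin{aligned}
I_l[h](s)&=\varepsilon\int_0^sy_lh\,d\sigma,\qquad I=I_0,\qquad M_l[h](s)=\varepsilon\int_0^s\zeta_lh\,d\sigma,\\
B_l[h](s)&=-\varepsilon\int\!\!\int_{s-u}^sy_l(\sigma+u)h(\sigma)\,d\sigma\,\nu_l(du),\\
Q_l[h](s)&=\varepsilon\int\!\!\int_0^sy_l(\sigma)\big(h(\sigma)-h(\sigma-u)\big)d\sigma\,\nu_l(du).
\end{aligned}
$$
We have $y_l-y_{l+1}=\zeta_l+\int(y_l-y_l(\cdot+u))\,\nu_l(du)$. A change of variables gives $I_l-I_{l+1}=M_l+B_l+Q_l$, and therefore
$$
I=\sum_{l<n}(M_l+B_l+Q_l)+I_n.\tag{6}
$$

Define random numbers $A_l$ and seminorms $[\,\cdot\,]_l$ by
$$
A_l^2=\varepsilon^2R_l\int_0^N\|y_l\|_\infty^2\,ds,\qquad
[h]_l^2=\frac1{R_l}\int\!\!\int_0^N\|h(s)-h(s-u)\|^2ds\,\nu_l(du).
$$
Then $\mathbb EA_l^2=T\gamma_l^2$, so $\mathbb E\sum_lA_l\le C$. Also
$$\sup_s\|I_n\|\le(N/R_n)^{1/2}A_n\sup_s\|h\|\to0\qquad(n\to\infty),$$
so (6) holds with $n=\infty$ and no remainder. We shall use the elementary bound
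$$
\int_0^N\!\int_{s-u}^s\omega(\sigma)\,d\sigma\,ds\le u\int_0^N\omega\qquad(\omega\ge0).\tag{7}
$$

**Lemma 5.** *For every $h$ we have $\sup_s\|Q_l\|\le A_l[h]_l$. If $\|h\|\le1$, where $h$ may depend on $\varepsilon$, then:*

*(i) $\mathbb E\sup_s(\|M_l\|^2+\|B_l\|^2)\le C\gamma_l^2$.*

*(ii) $[I[h]]_n\le U_n+\sum_{l<n}A_l[h]_l$, where $U_n\ge0$ and $\mathbb EU_n^2\le C$.*

*(iii) Fix $l$. Then $\sup_s\|B_l\|\to0$ a.s. as $\varepsilon\to0$, and $(M_l,\phi)$ is tight for every fixed vector $\phi$. Moreover, $\mathbb E\sup_s\|M_l\|^2\to0$ as $\varepsilon^2\,\mathbb E\int_0^N\|h\|^2\to0$, uniformly in $\varepsilon$ and $h$.*

*Proof.* Put $\omega_l(\sigma)=\int\|h(\sigma)-h(\sigma-u)\|^2\nu_l(du)$. For $0\le s_1\le s_2\le N$, Cauchy–Schwarz gives
$$
\|Q_l(s_2)-Q_l(s_1)\|^2\le\Big(\varepsilon^2\int_{s_1}^{s_2}\|y_l\|_\infty^2\Big)\int_{s_1}^{s_2}\omega_l.\tag{8}
$$
This proves the first claim. Together with (7), it also gives $[Q_l]_n\le A_l[h]_l$ for every $n$.

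Now let $\|h\|\le1$. Again by Cauchy–Schwarz,
$$
\|B_l(s)\|^2\le\varepsilon^2R_l\int\!\!\int_{(s-u)_+}^s\|y_l(\sigma+u)\|_\infty^2\,d\sigma\,\nu_l(du).\tag{9}
$$
For $M_l$, put $z=\zeta_lh\mathbf 1_{[s_1,s_2]}$ and write
$$\int_0^sz=\int_0^{R_l}\sum_{i\ge0:\ \sigma+iR_l\le s}z(\sigma+iR_l)\,d\sigma .$$
For each $\sigma$ the summands are martingale differences. Cauchy–Schwarz in $\sigma$ and Doob's inequality give
$$
\mathbb E\sup_{s_1\le s\le s_2}\|M_l(s)-M_l(s_1)\|^2\le4\varepsilon^2R_l\int_{s_1}^{s_2}\mathbb E\|\zeta_lh\|^2\le16\varepsilon^2(s_2-s_1)\gamma_l^2.\tag{10}
$$
Estimates (9) and (10) prove (i).

For (ii), consider increments over intervals of length at most $R_n$. By (9) and (10), those of $M_l$ and $B_l$ with $l<n$ have mean square at most $C\varepsilon^2R_n\gamma_l^2$. Those of $I_n$ have mean square at most $\varepsilon^2R_n\gamma_n^2$. Hence
$$U_n=\Big[\sum_{l<n}(M_l+B_l)+I_n\Big]_n$$
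satisfies $\mathbb EU_n^2\le C\Gamma^2$. Now (ii) follows from (6).

In (iii), the claim on $B_l$ follows from (9) and (5). Split $\zeta_l=\zeta'+\zeta''$, where
$$\zeta'(s)=(1-\mathbb E_s)\big[\zeta_l(s)\mathbf 1_{\{\|\zeta_l(s)\|_\infty\le\Lambda\}}\big].$$
The first inequality in (10) applies to each part. The contribution of $\zeta''$ is uniformly small for large $\Lambda$. That of $\zeta'$ has mean square supremum at most $16R_l\Lambda^2\varepsilon^2\mathbb E\int_0^N\|h\|^2$. This proves the last claim.

Finally,
$$\mathbb E\Big|\varepsilon\int_{s_1}^{s_2}(\zeta'h,\phi)\Big|^4\le C_{l,\Lambda,\phi}\,\varepsilon^4(s_2-s_1)^2.$$
This is immediate if $s_2-s_1\le R_l$. Otherwise it follows from Burkholder's inequality for the martingales above. Kolmogorov's criterion gives tightness of the $\zeta'$ part, and hence of $(M_l,\phi)$. ∎

## 4. The a priori estimate

**Proposition 6.** *Let $f(0)$ be $\mathcal F_0$-measurable. There are nonnegative random variables $Y$ and $U_l$ such that*
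$$
\sup_{s\le N}\|f\|^2+\int_0^N\Big(\|f^\perp\|^2+\sum_k\min(\varepsilon^2|k|^2,1)|\hat\rho_k|^2\Big)ds\le Y^2\|f(0)\|^2,\tag{11}
$$
$$
[\rho]_l\le Y(1+U_l)\|f(0)\|\qquad(l\ge0).\tag{12}
$$
*Here $\mathbb EU_l^2\le C$, and $Y$ is bounded in probability uniformly in $\varepsilon$ and in the datum.*

*Proof.* By linearity assume $\|f(0)\|\le1$. We normalize by the running maximum:
$$
\ell(s)=\log\max\Big(1,\sup_{\sigma\le s}\|f(\sigma)\|\Big),\qquad g=e^{-\ell}f,\qquad r=\bar g.
$$
The function $\ell$ is adapted, nondecreasing and absolutely continuous, with $\ell(0)=0$. We have $\|g\|\le1$, and $\ell$ is locally constant where $\|g\|<1$. Thus $\ell'\|g\|^2=\ell'$ a.e., and
$$
\partial_sg+\varepsilon a\cdot\nabla g=Lg+\varepsilon mg-\ell'g.
$$
Set
$$
D=1+\ell(N)+\int_0^N\|g^\perp\|^2,\qquad\Sigma=\sum_lA_l[r]_l,\qquad A_*=1+\Big(\varepsilon^2\int_0^N\|m\|_\infty^2\Big)^{1/2}+\sum_lA_l.
$$
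Then $D<\infty$ a.s. and $\mathbb EA_*\le C$.

*Step 1: energy.* We have
$$
(mg,g)=\int\bar m\,r^2dx+(mg^\perp,g+r).\tag{13}
$$
The energy identity therefore gives
$$\ell(N)+\kappa\int_0^N\|g^\perp\|^2\le\tfrac12+I[r^2](N)+2A_*\sqrt D .$$
In $L^1$ we have $\|r^2\|\le1$ and $[r^2]_l\le2[r]_l$. By (6) and Lemma 5,
$$
D\le C\big(1+U+\Sigma+A_*\sqrt D\big),\qquad\mathbb EU^2\le C.\tag{14}
$$

*Step 2: spatial frequencies.* Apply Lemma 3 with $\xi=\varepsilon k$ and $q=\varepsilon\widehat{(mg)}_k$, and sum over $k$. This gives
$$
\int_0^N\sum_k\min(\varepsilon^2|k|^2,1)|\hat r_k|^2\le CA_*^2D.\tag{15}
$$

*Step 3: time increments.* Fix $n$, and let $P$ project onto $\varepsilon^2|k|^2\le1/R_n$. By (15),
$$[(1-P)r]_n^2\le\frac4{R_n}\int_0^N\|(1-P)r\|^2\le CA_*^2D.$$
For the low frequencies we integrate the equation
$$\partial_sr=-\varepsilon\operatorname{div}\overline{ag^\perp}+\varepsilon\,\overline{mg^\perp}+\varepsilon\bar mr-\ell'r .$$
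The operator $\varepsilon P\operatorname{div}$ has norm at most $R_n^{-1/2}$. So for $u\le R_n$ and $u\le s\le N$,
$$
\begin{aligned}
\|Pr(s)-Pr(s-u)\|\le{}&CA_*\Big(\int_{s-u}^s\|g^\perp\|^2\Big)^{1/2}+\|I[r](s)-I[r](s-u)\|\\&+\min\Big(2,\int_{s-u}^s\ell'\Big).
\end{aligned}
$$
The minimum is allowed because the left side is at most $2$. The times $s<u$ contribute at most $1$ to $[Pr]_n^2$. Using $\min(2,x)^2\le2x$, (7) and Lemma 5(ii), we obtain
$$
[r]_n\le CA_*\sqrt D+U_n+\sum_{l<n}A_l[r]_l.\tag{16}
$$

*Step 4: closing the estimate.* Multiply (16) by $A_n$. The discrete Gronwall lemma, applied to the partial sums of $\Sigma$, gives
$$
\Sigma\le e^{A_*}\Big(CA_*^2\sqrt D+\sum_nA_nU_n\Big),\qquad\mathbb E\sum_nA_nU_n\le C\Gamma.
$$
Insert this in (14). Since $D\ge1$, we get $D\le Y_1\sqrt D$, with $Y_1$ uniformly bounded in probability. Hence $D$ and $\Sigma$ are uniformly bounded in probability.

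Since $f=e^\ell g$ and $\ell\le D$, (11) follows from (15). Finally,
$$\|\rho(s)-\rho(s-u)\|\le e^{D}\Big(\|r(s)-r(s-u)\|+\min\big(1,\ell(s)-\ell(s-u)\big)\Big).$$
Thus $[\rho]_l\le e^D([r]_l+\sqrt D)$, and (16) gives (12). ∎

## 5. Tightness and the limiting noise

From now on the data are as in Theorem 1. Call a family of integrands $h$ *controlled* if $\sup_s\|h\|=O_P(1)$ and $[h]_l\le Y'[\rho]_l$ for all $l$, with a single $Y'=O_P(1)$. Both $\rho$ and $\rho^2$ are controlled.

Lemma 5 applies to such families by localization. Indeed, $h/\max(\Lambda,\|h\|)$ is adapted and bounded by $1$, and it equals $h/\Lambda$ on the event $\sup_s\|h\|\le\Lambda$.

**Lemma 7.** *If $h$ is controlled, then*
$$
\sum_{l\ge n}\sup_s\big(\|M_l\|+\|B_l\|+\|Q_l\|\big)\to0\qquad(n\to\infty)\tag{17}
$$
*in probability, uniformly over the family, and $(I[h],\phi)$ is tight for each $\phi$. The family $(\rho^\varepsilon)$ is tight in*
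$$\mathcal X=C([0,T];H^{-1})\cap L^2(0,T;L^2),$$
*and its limit points lie a.s. in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.*

*Proof.* Statement (17) follows from Lemma 5, (12) and the bound
$$\mathbb E\sum_{l\ge n}A_l(1+U_l)\le C\sum_{l\ge n}\gamma_l .$$
For fixed $l$, $(M_l+B_l,\phi)$ is tight by Lemma 5(iii), and $(Q_l,\phi)$ is tight by (8) and (5). So $(I[h],\phi)$ is tight.

For $\phi\in C^\infty(\mathbb T^d)$, equation (4) gives
$$
(\rho(s)-\rho(0),\phi)=\varepsilon\int_0^s(f^\perp,w)\,d\sigma+(I[\rho](s),\phi),\qquad w=a\cdot\nabla\phi+m^\perp\phi.\tag{18}
$$
The first term on the right is tight by Cauchy–Schwarz, (11) and (5). Hence every Fourier coefficient of $\rho^\varepsilon$ is tight. By (11),
$$
\sup_t\|(1-P_J)\rho^\varepsilon\|_{H^{-1}}^2+\int_0^T\|(1-P_J)\rho^\varepsilon\|^2dt\le(2J^{-2}+\varepsilon^2)Y^2\|f(0)\|^2.
$$
This proves tightness in $\mathcal X$. The last claim follows from (11) by lower semicontinuity. ∎

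For the next lemma we use the following theorem of Peligrad and Utev [PU, Theorem 1.1]. Banach-valued versions are in [Cu].

> Let $S_n$ be the partial sums of a centered, square integrable, stationary real sequence with natural filtration $(\mathcal G_n)$. Suppose that $\sum_n n^{-3/2}\|\mathbb E(S_n|\mathcal G_0)\|_{L^2(\Omega)}<\infty$. Then $\max_{i\le n}S_i^2/n$ is uniformly integrable. Also $\mathbb E(S_n^2|\mathcal I)/n\to\eta$ in $L^1$, where $\mathcal I$ is the invariant $\sigma$-field. Finally, $S_{\lfloor nt\rfloor}/\sqrt n$ converges in law to $\sqrt\eta$ times a Brownian motion independent of $\eta$.

**Lemma 8.** *$X^\varepsilon$ converges in law in $C([0,T];L^2)$ to a Wiener process $W$. For every limit point $(\rho^0,W)$ of $(\rho^\varepsilon,X^\varepsilon)$, $W$ is a Wiener process for the filtration generated by the pair. Moreover, the functions*
$$c_l=\int\mathbb E[y_l(u)X(u)]\,\nu_l(du)$$
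*satisfy $\sum_lc_l=\frac12F$, with convergence in $L^\infty(\mathbb T^d)$.*

*Proof.* Apply the quoted theorem to $S_n=(X(n),\phi)$, with $\mathcal I$ the invariant $\sigma$-field of $\theta_1$. Each $\theta_u$ commutes with $\theta_1$, and $S_n\circ\theta_u-S_n$ is bounded in $L^2(\Omega)$. Hence $\eta\circ\theta_u=\eta$, and $\eta$ is a constant $\eta(\phi)$ by ergodicity. Interpolation between integer times is negligible, since
$$n^{-1}\mathbb E\max_{i\le n}\Big(\int_{i-1}^i\|m\|_\infty\Big)^2\to0 .$$
So $(X^\varepsilon,\phi)$ converges to a Brownian motion with variance $\eta(\phi)t$.

Next take $h=1$ in (6), so that $[h]_l\le1$, and apply $1-P_J$. Estimates (8)–(10), with $L^2$ norms in place of supremum norms, give
$$
\Big(\mathbb E\sup_t\|(1-P_J)X^\varepsilon\|^2\Big)^{1/2}\le C\sum_l\big(R_l\,\mathbb E\|(1-P_J)y_l(0)\|^2\big)^{1/2}.
$$
The right side tends to $0$ as $J\to\infty$, by dominated convergence. Thus $X^\varepsilon$ is tight and $\sup_t\|X^\varepsilon\|^2$ is uniformly integrable.

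Since $\beta(n)=o(\sqrt n)$, we have $\mathbb E_{t_1/\varepsilon^2}[X^\varepsilon(t_2)-X^\varepsilon(t_1)]\to0$ in mean square for $t_1<t_2$. So in any limit point, $W$ is a martingale for the joint filtration. Each $(W,\phi)$ has quadratic variation $\eta(\phi)t$. Lévy's characterization proves the first two claims.

Let $F_R=\mathbb E X(R)^2/R$, a function of $x$. Then $c_0=\frac12F_1$. For $l\ge1$ and $R=R_l$, stationarity gives
$$
c_l=\frac1{2R}\mathbb E\big[(X(2R)-X(R))X(R)\big]=\tfrac12(F_{2R}-F_R).
$$
Cauchy–Schwarz in the definition of $c_l$ gives $|c_l|\le\frac12\gamma_lF_R^{1/2}$. Hence $F_{2R}^{1/2}\le F_R^{1/2}+\gamma_l/2$, and $F_{R_l}\le\Gamma^2$ for all $l$. It follows that $\sum c_l$ converges in $L^\infty$ to $\frac12\lim_lF_{R_l}$. Uniform integrability identifies this limit as $\frac12F$. ∎

**Well-posedness of (2).** On $\mathcal H^\perp$ we have $\|e^{uL}\|\le e^{-\kappa u}$, so $\mathfrak a$ is bounded on $H^1\times H^1$. Its principal part satisfies
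$$-\big((-L)^{-1}a\cdot\nabla\varrho,\ a\cdot\nabla\varrho\big)\le-\kappa\|L\|^{-2}(K\nabla\varrho,\nabla\varrho).$$
Hence $\mathfrak a(\varrho,\varrho)\le-c\|\nabla\varrho\|^2+C\|\varrho\|^2$.

Write $W=\sum_i e_iW_i$, with $e_i\in L^2$ and independent standard Brownian motions $W_i$. Then $\sum_i e_i^2=F$, so $\sum_i\|\varrho e_i\|^2\le\|F\|_\infty\|\varrho\|^2$.

Under these bounds, the variational theory ([KR], [LR, Chapter 4]) gives a pathwise unique adapted solution with paths in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Moment assumptions are removed by localization. The solution is continuous in $L^2$, and the law of $(\rho^0,W)$ is unique.

## 6. Identification of the limit

Fix $\phi\in C^\infty(\mathbb T^d)$ and $t\in(0,T]$, and put $\tau=t/\varepsilon^2$. We pass to the limit in (18). For random variables depending on $\varepsilon$ and an auxiliary integer $j$, write $\Xi\approx\Xi'$ if
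$$\lim_{j\to\infty}\limsup_{\varepsilon\to0}\mathbb E\min(1,|\Xi-\Xi'|)=0.$$

**Step 1: averaging.** If $z$ is stationary and $\mathcal H$-valued with $\mathbb E\|z(0)\|<\infty$, then
$$
\varepsilon^2\int_0^\tau(f,z)\,ds-\int_0^t(\rho^\varepsilon,\mathbb E\bar z(0))\,dt'\to0\quad\text{in probability}.\tag{19}
$$
Since $\sup_s\|f\|=O_P(1)$, approximation in $L^1(\Omega;\mathcal H)$ reduces this to $z$ bounded in $\mathcal H$ with finitely many Fourier modes. By (11), replacing $f$ by $\rho$ then costs $O_P(\varepsilon)$. By tightness in $C([0,T];H^{-1})$, we may freeze $\rho^\varepsilon$ on the intervals of a fine fixed partition of $[0,t]$. On each interval (5) applies. Note that $z$ need not be adapted.

**Step 2: the first term of (18).** The process $w$ is stationary with values in $\mathcal H^\perp$. Define the stationary process
$$p(s)=\int_0^\infty e^{uL^*}w(s+u)\,du .$$
It is square integrable and satisfies $p'+L^*p=-w$.

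Choose finite-rank orthogonal projections $\Pi_j$ increasing to the identity of $\mathcal H^\perp$. We take their ranges to be spanned by products of a trigonometric polynomial and a bounded, mean-zero function of $v$. Put $p_j=\Pi_jp$ and
$$w_j=-p_j'-L^*p_j=\Pi_j(w+L^*p)-L^*\Pi_jp .$$
Then $w_j(0)\to w(0)$ in $L^2(\Omega;\mathcal H^\perp)$. By (11) and Cauchy–Schwarz, $\varepsilon\int_0^\tau(f^\perp,w-w_j)\approx0$.

Testing (4) with $p_j$, path by path, gives
$$
\varepsilon\int_0^\tau(f^\perp,w_j)\,ds=-\varepsilon(f,p_j)\Big|_0^\tau+\varepsilon^2\int_0^\tau(f,\ a\cdot\nabla p_j+mp_j)\,ds .
$$
The boundary term is $O_P(\varepsilon)$. By (19),
$$
\varepsilon\int_0^\tau(f^\perp,w)\,ds\approx\int_0^t(\rho^\varepsilon,q_j)\,dt',\qquad q_j=\mathbb E\,\overline{(a\cdot\nabla+m(0))p_j(0)}\in L^2.\tag{20}
$$
Moreover, uniformly for $\varrho$ in bounded subsets of $H^1$,
$$
(\varrho,q_j)=\mathbb E\big(m^\perp(0)\varrho-a\cdot\nabla\varrho,\ p_j(0)\big)\to\mathfrak a(\varrho,\phi).\tag{21}
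$$

**Step 3: the terms $Q_l$.** We claim that for fixed $l$,
$$
(Q_l[\rho](\tau),\phi)\approx\int_0^t(c_l\rho^\varepsilon,\phi)\,dt'.\tag{22}
$$
Let $z_j=P_j(y_l\phi)$. Replacing $y_l\phi$ by $z_j$ on the left costs at most
$$[\rho]_l\Big(R_l\varepsilon^2\int_0^N\|y_l\phi-z_j\|^2\Big)^{1/2}\approx0 .$$
The function $z_j(s)$ is smooth in $x$ and independent of $v$. So for $s\ge u$, equation (4) gives
$$
(\rho(s)-\rho(s-u),z_j(s))=\varepsilon\int_{s-u}^s\big(f(\sigma),(a\cdot\nabla+m(\sigma))z_j(s)\big)d\sigma .
$$
By Fubini's theorem,
$$
\varepsilon\int\!\!\int_0^\tau(\rho(s)-\rho(s-u),z_j(s))\,ds\,\nu_l(du)=\varepsilon^2\int_0^\tau(f,\tilde z_j)\,d\sigma+O_P(\varepsilon),
$$
where
$$\tilde z_j(\sigma)=\int\!\!\int_0^u(a\cdot\nabla+m(\sigma))z_j(\sigma+u')\,du'\,\nu_l(du).$$
The error comes from times within $R_l$ of $0$ or $\tau$. The process $\tilde z_j$ is stationary and integrable. By stationarity and $\bar a=0$,
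$$\mathbb E\,\overline{\tilde z_j(0)}=\int\mathbb E[X(u)z_j(u)]\,\nu_l(du)\to c_l\phi\quad\text{in }L^2 .$$
Now (19) proves (22).

**Step 4: the stochastic integral.** For a path $\varrho$ on $[0,T]$, put $\varrho_j(t)=j\int_{t-1/j}^t\varrho$. Let $\rho_j(s)=\rho_j^\varepsilon(\varepsilon^2s)$. This process is adapted. It is an average of delays of $\rho$, so $[\rho_j]_l\le[\rho]_l$. Hence $h=\rho-\rho_j$ is controlled, uniformly in $j$.

Tightness in $L^2(0,T;L^2)$ gives $\varepsilon^2\int_0^N\|h\|^2\approx0$. By Lemma 5(iii), $\|M_l[h](\tau)\|\approx0$ and $\|B_l[h](\tau)\|\approx0$ for each $l$.

The Lipschitz constant of $\rho_j$ is at most $2j\varepsilon^2\sup_s\|\rho\|$. So for fixed $j$ and $l$ we have $[\rho_j]_l=O_P(\varepsilon)$, and $Q_l[\rho_j]\to0$ in probability. Combining these facts with (6), (17), (22) and Lemma 8 yields
$$
(I[\rho](\tau),\phi)\approx(I[\rho_j](\tau),\phi)+\frac12\int_0^t(F\rho^\varepsilon,\phi)\,dt'.\tag{23}
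$$
Integration by parts gives $(I[\rho_j](\tau),\phi)=\mathcal S_j(\rho^\varepsilon,X^\varepsilon)$, where
$$
\mathcal S_j(\varrho,Z)=(\varrho_j(t)\phi,Z(t))-j\int_0^t\big((\varrho(t')-\varrho(t'-1/j))\phi,\ Z(t')\big)dt'.
$$

**Step 5: conclusion.** The functional
$$
\mathcal R_j(\varrho,Z)=(\varrho(t)-\varrho(0),\phi)-\int_0^t(\varrho,\ q_j+\tfrac12F\phi)\,dt'-\mathcal S_j(\varrho,Z)
$$
is continuous on $\mathcal X\times C([0,T];L^2)$. By (18), (20) and (23), $\mathcal R_j(\rho^\varepsilon,X^\varepsilon)\approx0$. So every limit point satisfies $\mathcal R_j(\rho^0,W)\to0$ in probability.

By Lemma 8, $\mathcal S_j(\rho^0,W)$ is the Itô integral $\int_0^t(\rho_j^0\phi,dW)$. Since $\rho^0_j\to\rho^0$ in $L^2(0,T;L^2)$ a.s., it converges in probability to $\int_0^t(\rho^0\phi,dW)$. Since $\rho^0\in L^2(0,T;H^1)$, (21) applies to the drift. Thus $\rho^0$ solves (2), and $W$ is independent of $\rho^0(0)$ by Lemma 8. By uniqueness,
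$$
(\rho^\varepsilon,X^\varepsilon)\Rightarrow(\rho^0,W)\quad\text{in }\mathcal X\times C([0,T];L^2).\tag{24}
$$

## 7. End of the proof of Theorem 1

**Data independent of $v$.** Suppose first that $(f^\varepsilon_{\rm in})^\perp=0$. Let
$$\mathcal E^\varepsilon(t)=2\varepsilon\int_0^{t/\varepsilon^2}(mf,f)\,ds .$$
Split $(mf,f)$ as in (13). The first part gives $2I[\rho^2]$, which is tight by Lemma 7. The second part is tight by (11) and (5). So $\mathcal E^\varepsilon$ is tight. The energy identity gives
$$
\|f^\varepsilon(t_2)\|^2\le\|f^\varepsilon(t_1)\|^2+\mathcal E^\varepsilon(t_2)-\mathcal E^\varepsilon(t_1)\qquad(t_1\le t_2).\tag{25}
$$
By (11), $f^\varepsilon-\rho^\varepsilon\to0$ in $L^2(0,T;\mathcal H)$ in probability.

Given any subsequence, pass to a further one and use Skorokhod's representation. We may then assume that, almost surely:

- the convergence in (24) holds;
- $f^\varepsilon\to\rho^0$ in $L^2(0,T;\mathcal H)$ and $f^\varepsilon(0)\to\rho^0(0)$ in $\mathcal H$;
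- $\mathcal E^\varepsilon$ converges uniformly to a continuous function.

Let $t_\varepsilon\to t$. We claim that $\limsup\|f^\varepsilon(t_\varepsilon)\|\le\|\rho^0(t)\|$. If $t=0$, take $t_1=0$ and $t_2=t_\varepsilon$ in (25). If $t>0$, average (25) over $t_1\in(t-2\delta,t-\delta)$. Then let $\varepsilon\to0$ and $\delta\to0$, using the continuity of $\rho^0$ in $L^2$.

In particular, $\rho^\varepsilon(t_\varepsilon)$ is bounded in $L^2$. It converges to $\rho^0(t)$ in $H^{-1}$, hence weakly in $L^2$. Therefore
$$(f^\varepsilon(t_\varepsilon),\rho^0(t))=(\rho^\varepsilon(t_\varepsilon),\rho^0(t))\to\|\rho^0(t)\|^2 .$$
Together with the claim, this gives $\|f^\varepsilon(t_\varepsilon)-\rho^0(t)\|\to0$. As $t_\varepsilon$ was arbitrary, $f^\varepsilon\to\rho^0$ in $C([0,T];\mathcal H)$.

**General data.** Let $\tilde f$ solve (4) with datum $(f^\varepsilon_{\rm in})^\perp$, and put $\lambda(s)=\lambda^\varepsilon(\varepsilon^2s)$. By linearity it suffices to show that $\sup_{s\le N}\|\tilde f-\lambda\|\to0$ in probability.

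Lemma 4 gives $\|\lambda(s)\|\le Cs^{-1/6}\|f^\varepsilon_{\rm in}\|$, which is the stated bound on the layer. For fixed $\sigma$, Duhamel's formula gives
$$
\sup_{s\le\sigma}\|\tilde f-\lambda\|\le\|f^\varepsilon_{\rm in}\|\Big(e^{\varepsilon\int_0^\sigma\|m\|_\infty}-1\Big)\to0\quad\text{in probability}.
$$
By stationarity, Proposition 6 applies from time $\sigma$. It gives $\sup_{\sigma\le s\le N}\|\tilde f\|\le Y\|\tilde f(\sigma)\|$, with $Y$ bounded in probability uniformly in $\sigma$ and $\varepsilon$. Letting $\varepsilon\to0$ and then $\sigma\to\infty$ proves the main assertion, and (a) follows.

Lemma 4 also gives
$$
\sup_t\|\overline{\lambda^\varepsilon}(t)\|_{H^{-\eta}}^2\le C\sum_k(1+|k|^2)^{-\eta}\min(1,|\varepsilon k|^{1/2})\,\big\|\widehat{(f^\varepsilon_{\rm in})}_k\big\|_{L^2(\mu)}^2 .
$$
For $\eta>0$ this tends to zero uniformly for data in bounded subsets of $\mathcal H$. For $\eta=0$ it does so uniformly on compact subsets. This proves (b) and (c). ∎

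## 8. Proof of Theorem 2

We combine the classical exponential change of unknown with a Hilbert expansion, a tool also used in [DDV]. Constants may depend on $\Lambda$. We normalize $\|\rho_{\rm in}\|_{H^2}=1$ and write $\mathcal A=\operatorname{div}(K_L\nabla)$. The matrix $K_L$ is positive definite, by the coercivity estimate in Section 5.

The bilinear form of (3) on $H^1$ depends in a locally Lipschitz way on $\nabla Z\in L^\infty$. The energy estimate for the difference of two solutions therefore gives
$$\sup_t\|\Psi(Z)-\Psi(X^\varepsilon)\|\le C\sup_t\|Z-X^\varepsilon\|_{C^1}.$$
It remains to compare $f^\varepsilon$ with $\varrho=\Psi(X^\varepsilon)$, which solves $\partial_t\varrho=\mathcal A\varrho+\varrho\,\partial_tX^\varepsilon$. The lower-order coefficients of (3) are bounded in $C^1$. So $\psi$ and $\varrho$ are bounded in $L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$.

Put $g=e^{-X^\varepsilon}(f^\varepsilon-\varrho+\varepsilon\chi\cdot\nabla\varrho)$. Using $L\chi=-a$, we compute
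$$
\partial_tg+\varepsilon^{-1}a\cdot(\nabla+\nabla X^\varepsilon)g=\varepsilon^{-2}Lg+e^{-X^\varepsilon}r,
$$
where
$$
r=(a\cdot\nabla)(\chi\cdot\nabla)\varrho-\mathcal A\varrho+\varepsilon\chi\cdot\nabla\mathcal A\varrho+\varrho\,\chi\cdot\nabla m(t/\varepsilon^2).
$$
The remainder satisfies $\bar r=0$ and $\int_0^T\|r\|^2\le C$. Since $\bar a=0$, we also have $|((a\cdot\nabla X^\varepsilon)g,g)|\le C\|g\|\|g^\perp\|$. The energy identity and Young's inequality give
$$
\frac d{dt}\|g\|^2+\frac\kappa{\varepsilon^2}\|g^\perp\|^2\le C\|g\|^2+C\varepsilon^2\|r\|^2.
$$
As $\|g(0)\|\le C\varepsilon$, Gronwall's lemma yields $\sup_t\|g\|\le C\varepsilon$. This proves the estimate.

The same inequality gives $\|g^\perp\|_{L^2(0,T;\mathcal H)}\le C\varepsilon^2$. Take $m=0$, $Z=0$ and $\rho_{\rm in}$ nonconstant. Then $(f^\varepsilon)^\perp=-\varepsilon\chi\cdot\nabla\varrho+O(\varepsilon^2)$ in $L^2(0,T;\mathcal H)$, so the order $\varepsilon$ is attained. ∎

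## 9. Sharpness of Theorem 1

Given a stationary ergodic real sequence $(\xi_i)$ and an independent uniform variable $\upsilon$ on $[0,1]$, the process $m(s)=\xi_{\lfloor s+\upsilon\rfloor}$ is stationary and ergodic. With $f_{\rm in}^\varepsilon=1$ the solution is $f^\varepsilon=e^{X^\varepsilon}$. Moreover, $X(n)$ differs from $S_n=\xi_1+\dots+\xi_n$ by at most $|\xi_0|+|\xi_n|$. So if $S_n/\sqrt n$ is not tight, then $\int\rho^\varepsilon(1)\,dx$ is not tight for at least one of the noises $\pm m$.

1. **The weight $n^{-3/2}$ cannot be reduced.** Let $0\le\alpha_n\to0$. By [PU, Theorem 1.2], there is a centered, square integrable functional of a stationary ergodic Markov chain such that $\sum\alpha_nn^{-3/2}\|\mathbb E_0S_n\|_{L^2(\Omega)}<\infty$ and $S_n/\sqrt n$ is not tight. Hence Theorem 1 fails if the series in (MW) is replaced by $\sum\alpha_nn^{-3/2}\beta(n)$.

2. **Second moments cannot be replaced by moments of order $p<2$.** Take the $\xi_i$ independent and symmetric stable, with index in $(\max(p,1),2)$. Then $m(0)$ and $\mathbb E_0X(n)$ are bounded in $L^p(\Omega)$, but $S_n/\sqrt n$ is not tight.

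3. **The norm $L^\infty_x$ cannot be replaced by $L^p_x$ with $p<\infty$.** Let $Lf=\bar f-f$ and $\mu(a=0)>0$. Take $m(s,x)=\xi(s)\log^2|x|$, where $\xi$ is a stationary telegraph process. On $\{a=0\}$, any nonnegative solution with datum $1$ is at least $\exp(-t/\varepsilon^2+X^\varepsilon(t,x))$. This is not integrable in $x$ when $\int_0^{t/\varepsilon^2}\xi>0$.

4. **The initial layer cannot be omitted, and (c) fails for merely bounded data.** Take $m=0$, $\varepsilon=1/n$, a frequency $k\ne0$, and $f_{\rm in}^\varepsilon=(a\cdot k)\cos(nk\cdot x)$. Then $\rho^0=0$. However, $\|\rho^\varepsilon(\varepsilon^2s)\|$ does not depend on $n$ and is positive for small $s>0$.
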